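\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Prob}{\mathrm{Prob}}

\title{A Short Proof of the Bah--Tanner Tail Bound\\
for Vanishingly Sparse Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider random matrices whose columns have independent, uniformly drawn
supports of size $d$. Bah and Tanner bounded the probability that $s$ such
columns have a small \emph{set of neighbors}. Their exponent is a sum of
entropies over a dyadic tree, evaluated at the solution of a system of cubic
equations. We give a short, self-contained proof of their theorem. The cubic
system is solved by geometric sums, at which the entropies telescope, and the
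resulting bound follows from computing in two ways the probability that one
random set of rows contains all the neighbors. The proof needs neither
Stirling's formula nor any maximization. It also reduces the error term
$3s\log(5d)$ in the exponent to $2(s-1)\log(5d)$, and to a constant in the
range relevant to lossless expanders.
\end{abstract}

\section{Introduction}\label{sec:intro}

A matrix with few nonzeros per column is cheap to store and to apply. It is
also a good measurement matrix for compressed sensing when it is the adjacency
matrix of a lossless $(k,d,\epsilon)$-expander \cite{BGIKS}, meaning that each
column has $d$ ones and any $s\le k$ columns together meet at least
$(1-\epsilon)ds$ rows. Quantitative guarantees for random matrices therefore
rest on the lower tail of the number of rows met by a fixed set of columns.

Bah and Tanner \cite[Theorem 1.6]{BT} bounded this tail by \emph{dyadic
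splitting}. They halve the set of columns repeatedly and write the probability
as a nested sum of products of hypergeometric terms. They then estimate each
term by Stirling's inequality, control the accumulated polynomial factors, and
maximize the exponent over all intermediate cardinalities. The other treatments
of this bound known to us, \cite{BTconf} and \cite{BT18}, use the same method.

Our contribution is a proof that avoids all of these steps. We observe that the
cardinalities in the theorem are the \emph{expected} cardinalities for a matrix
with a smaller, possibly fractional, number $m$ of rows. This puts the exponent
in closed form. It also tells us how to prove the bound, namely by testing the
columns against a random set of $\lceil m\rceil$ rows.

The testing inequality itself, Lemma \ref{lem:test}, is not new. It is the
binomial moment inequality in the form given by Linial and Luria \cite{LL},
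applied to the empty rows; see also Schmidt, Siegel and Srinivasan \cite{SSS},
and Impagliazzo and Kabanets \cite{IK} for the use of a random test set. For
$d=1$ the question is the classical occupancy problem, whose large deviation
exponent has a similar one-parameter form; see Kamath et al.\ \cite{KMPS} and
Dupuis et al.\ \cite{DNW}, whose twist parameter corresponds to our $n/m$.
No result from these works, or from \cite{BT}, is assumed below.

\subsection{Main results}\label{sec:main}

Logarithms are natural, and $\Ent(p):=-p\log p-(1-p)\log(1-p)$ with
$0\log0:=0$. An entropy term whose coefficient is zero is taken to be zero.

\begin{definition}\label{def:matrix}
Let $1\le d\le n$. Draw an $n\times N$ matrix $A$ whose column supports are
independent, uniformly distributed $d$-subsets of $\{1,\dots,n\}$. The nonzeros
may all equal $1$ (the class SE of \cite{BT}) or lie in $\{-1,1\}$ (the class
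SSE). For a fixed set of $s$ columns, the \emph{set of neighbors} $A_s$ is the
union of their supports.
\end{definition}

\begin{definition}\label{def:exponent}
Put
\begin{equation}\label{eq:psi}
\psi_n(x,y,z):=y\,\Ent\Big(\frac{x-z}{y}\Big)
 +(n-y)\,\Ent\Big(\frac{x-y}{n-y}\Big)-n\,\Ent\Big(\frac zn\Big).
\end{equation}
Split $s$ into $\lceil s/2\rceil$ and $\lfloor s/2\rfloor$, and split the parts
in the same way until $s$ parts equal to $1$ remain. Given $a_1,\dots,a_s$, let
$E_s$ be the sum of $\psi_n(a_{i+j},a_i,a_j)$ over the $s-1$ splits
$i+j\to(i,j)$, and set
\[
\Psi(a_s,\dots,a_1):=\frac1n\big[E_s+3s\log(5d)\big],\qquad
p_{max}(s,d):=\frac{2}{25\sqrt{2\pi s^3d^3}}.
\]
\end{definition}

When $s$ is a power of two there are $s/(2i)$ splits $2i\to(i,i)$, so that
\begin{equation}\label{eq:dyadic}
E_s=\sum_{i=1,2,4,\dots,s/2}\frac{s}{2i}\,\psi_n(a_{2i},a_i,a_i).
\end{equation}
This is the sum in \cite[Theorem 1.6]{BT}, whose index set is made explicit in
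\cite[Theorem 4.1]{BT18}. Other values of $s$ are discussed in Section
\ref{sec:discussion}.

We now specify the $a_i$. Write $\hat a_i:=n(1-(1-d/n)^i)$, and let $s\ge2$ and
$d\le a_s\le\hat a_s$. The polynomial $d(1+q+\dots+q^{s-1})$ is strictly
increasing for $q\ge0$. It equals $d$ at $q=0$ and $\hat a_s$ at $q=1-d/n$.
Hence it equals $a_s$ for exactly one $q\ge0$, and this $q$ is at most $1-d/n$.
Define
\begin{equation}\label{eq:profile}
m:=\frac{d}{1-q}\in[d,n],\qquad
a_i:=d(1+q+\dots+q^{i-1})=m(1-q^i),\quad 1\le i\le s.
\end{equation}
Then $d=a_1\le\dots\le a_s\le m$, and $q^{i+j}=q^iq^j$ gives
\begin{equation}\label{eq:add}
a_{i+j}=a_i+a_j-\frac{a_ia_j}{m}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ be as in Definition \ref{def:matrix}, let $2\le s\le N$ and
$d\le a_s\le\hat a_s$, and let the $a_i$ be given by \eqref{eq:profile}. Then
\begin{equation}\label{eq:main}
\Prob(|A_s|\le a_s)\;\le\;(5d)^{2(s-1)}e^{E_s}
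\;<\;p_{max}(s,d)\exp\big[n\cdot\Psi(a_s,\dots,a_1)\big].
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] The $\hat a_i$ are the expected values of the $|A_i|$, and
$\hat a_{2i}=\hat a_i(2-\hat a_i/n)$. If $E_s$ and $\Psi$ are evaluated at the
$\hat a_i$, then \eqref{eq:main} holds with no restriction on the threshold on
its left side.
\item[(b)] If $s$ is a power of two then, given $a_1=d$ and $a_s$, the numbers
$a_1,a_2,a_4,\dots,a_s$ in \eqref{eq:profile} form the unique solution of
\begin{equation}\label{eq:cubic}
a_{2i}^3-2a_ia_{2i}^2+2a_i^2a_{2i}-a_i^2a_{4i}=0,\qquad i=1,2,4,\dots,s/4,
\end{equation}
with $a_{2i}\ge a_i$ for each $i$.
\end{enumerate}
\end{theorem}

The outer inequality in \eqref{eq:main}, together with (a) and (b), is the
theorem of Bah and Tanner. The omitted cases are trivial: for $a_s<d$ the
probability is zero, and for $s=1$ the right side of \eqref{eq:main} is
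$10d^{3/2}/\sqrt{2\pi}>1$. At the threshold that defines lossless expansion,
the same proof removes all dependence on $s$ and $d$ from the prefactor.

\begin{corollary}\label{cor:lossless}
In Theorem \ref{thm:main}, suppose that $a_s=(1-\epsilon)ds\le\hat a_s$ with
$0<\epsilon<1/2$. Then
\[
\Prob\big(|A_s|\le(1-\epsilon)ds\big)\le
\exp\Big[E_s+\frac{2}{1-2\epsilon}\Big].
\]
\end{corollary}

Section \ref{sec:derivation} comments on these statements and proves two
lemmas. Section \ref{sec:proof} deduces the theorem and the corollary from
them.

\section{Discussion and derivation of the results}\label{sec:derivation}

\subsection{Discussion of the statements}\label{sec:discussion}

Nothing in this subsection is used in the proofs.

\subsubsection{When $s$ is not a power of two}
In \cite{BT} the sum \eqref{eq:dyadic} is printed with upper limit
$\lceil s/2\rceil$. This needs interpretation when repeated doubling from $1$
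does not reach $s$. Definition \ref{def:exponent} uses the sum over the actual
splitting tree, from which \cite[Section IV-A]{BT} derives the printed formula.
One might instead round the number of levels up or down.

Rounding up makes the statement false. Take $s=3$ and $d=a_3=1$, so that every
$a_i$ is $1$. The probability is $n^{-2}$, whereas the terms $i=1,2$ of
\eqref{eq:dyadic} add up to $-\frac94n\Ent(1/n)\le-\frac94\log n$.

Rounding down gives a bound implied by Theorem \ref{thm:main}. Let $r\le s$ be
a power of two, and let $F$ be as in Lemma \ref{lem:telescope} below. By
\eqref{eq:split}, the terms $i=1,2,4,\dots,r/2$ of \eqref{eq:dyadic} add up to
$(s/r)F(a_r)-sF(d)$. This is at least $E_s$ provided that
$F(a_r)/r\ge F(a_s)/s$. For $q=0$ that inequality follows from $F(d)\ge0$. For
$q>0$ it holds because $\tau\mapsto F(m(1-q^\tau))$ vanishes at $0$ and is
concave. Indeed, its derivative is $\log(1/q)\,v\log(1+(n-m)/v)$ with
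$v=mq^\tau$, and this is nondecreasing in $v$.

\subsubsection{The prefactor}
A prefactor exponential in $s$ cannot be avoided over the whole range of $a_s$.
For $n=2$ and $d=a_s=1$ the probability is $2^{1-s}$, while $e^{E_s}=4^{1-s}$.
In particular, the prefactor $\exp[O(\log^2s+\log s\log a_s)]$ stated in
\cite[Lemma 4.1]{BT18} requires a restriction on $a_s$. That lemma is applied
at $a_s=(1-\epsilon)ds$, where Corollary \ref{cor:lossless} gives a prefactor
depending only on $\epsilon$.

\subsection{Key lemmas}\label{sec:lemmas}

The first lemma is the only probabilistic step in the tail bound.

\begin{lemma}\label{lem:test}
Let $d\le t\le M\le n$ be integers, and put
$w(k):=\prod_{j=0}^{k-1}\frac{M-j}{n-j}$ for $0\le k\le M$. Then
\[
\Prob(|A_s|\le t)\le\frac{w(d)^s}{w(t)}.
\]
\end{lemma}

\begin{IEEEproof}
Let $T$ be a uniformly random set of $M$ rows, independent of $A$. Given $T$,
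the $s$ supports lie in $T$ independently, each with probability
$\binom Md/\binom nd=w(d)$. Given $A$ with $|A_s|=k\le t$, the set $T$ contains
$A_s$ with probability $w(k)\ge w(t)$. Therefore
$w(d)^s=\Prob(A_s\subseteq T)\ge w(t)\,\Prob(|A_s|\le t)$.
\end{IEEEproof}

The choice $M=t$ is the familiar union bound over all sets of $t$ rows. We will
take $M=\lceil m\rceil$ instead. The second lemma evaluates the exponent.

\begin{lemma}\label{lem:telescope}
Let $F(u):=n\Ent(u/n)-m\Ent(u/m)$ for $0\le u\le m$. For the $a_i$ in
\eqref{eq:profile},
\[
E_s=F(a_s)-sF(d).
\]
\end{lemma}

\begin{IEEEproof}
Fix a split and write $(x,y,z)=(a_{i+j},a_i,a_j)$. By \eqref{eq:add} we have
$x-z=y(1-z/m)$ and $x-y=(m-y)z/m$. Since $\Ent(1-p)=\Ent(p)$, putting $m$ in
place of $n$ in \eqref{eq:psi} gives
\[
\psi_m(x,y,z)=\big[y+(m-y)-m\big]\Ent(z/m)=0.
\]
Next, for $\nu\in\{m,n\}$,
\[
(\nu-y)\,\Ent\Big(\frac{x-y}{\nu-y}\Big)
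=\nu\,\Ent\Big(\frac x\nu\Big)-\nu\,\Ent\Big(\frac y\nu\Big)
 +x\,\Ent\Big(\frac yx\Big),
\]
as both sides expand to
$(\nu-y)\log(\nu-y)-(x-y)\log(x-y)-(\nu-x)\log(\nu-x)$. Thus
$\psi_\nu(x,y,z)$ equals $\nu[\Ent(x/\nu)-\Ent(y/\nu)-\Ent(z/\nu)]$ plus terms
that do not involve $\nu$. Subtracting the case $\nu=m$ from the case $\nu=n$
yields
\begin{equation}\label{eq:split}
\psi_n(a_{i+j},a_i,a_j)=F(a_{i+j})-F(a_i)-F(a_j).
\end{equation}
In the sum over all splits, everything cancels except $F(a_s)$ at the root and
$-F(d)$ at each of the $s$ leaves.
\end{IEEEproof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The tail bound}
Put $t=\lfloor a_s\rfloor$ and $M=\lceil m\rceil$, so that
$d\le t\le m\le M\le n$. For $0\le u<m$ let
\[
f(u):=\log\frac{n-u}{m-u},\qquad
g(u):=\log\frac{n-\lfloor u\rfloor}{M-\lfloor u\rfloor}.
\]
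Since $F(0)=0$ and $F'=f$, we have $F(u)=\int_0^uf$. Also
$-\log w(k)=\int_0^kg$ for integers $0\le k\le t$. The function $f$ is
nonnegative and nondecreasing because $m\le n$, so
$g(u)\le f(\lfloor u\rfloor)\le f(u)$. In the other direction we use
$n-\lfloor u\rfloor\ge n-u$ and $M-\lfloor u\rfloor\le m-u+2$. Together these
give
\[
f(u)-\log\Big(1+\frac2{m-u}\Big)\le g(u)\le f(u).
\]
Write $R:=\int_0^d\log\big(1+\frac{2}{m-u}\big)\,\mathrm du$. By Lemma
\ref{lem:test}, these two inequalities, and Lemma \ref{lem:telescope},
\begin{align}
\log\Prob(|A_s|\le a_s)
&\le\int_d^tg-(s-1)\int_0^dg\nonumber\\
&\le F(a_s)-F(d)-(s-1)\big(F(d)-R\big)\;=\;E_s+(s-1)R.\label{eq:R}
\end{align}
As $m\ge d\ge1$ and $3e/2<5$,
\[
R\le\int_0^d\log\Big(1+\frac2v\Big)\mathrm dv
=d\log\Big(1+\frac2d\Big)+2\log\Big(1+\frac d2\Big)
\le2+2\log\frac{3d}{2}<2\log(5d).
\]
This proves the first inequality in \eqref{eq:main}. For the second, the ratio
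of the right side to the middle term is
\[
p_{max}(s,d)\,(5d)^{s+2}=\sqrt{\frac{2d}{\pi}}\;\frac{(5d)^s}{s^{3/2}}
\ge5\sqrt{\frac2\pi}>1,
\]
where we used $s^{3/2}\le5^{s-1}$.

\subsubsection{Part (a)}
A given row is missed by $i$ columns with probability $(1-d/n)^i$, so the mean
of $|A_i|$ is $\hat a_i$. The $\hat a_i$ are the case $m=n$ of
\eqref{eq:profile}, and their recursion is \eqref{eq:add} with $j=i$. In this
case $F\equiv0$, so $E_s=0$. The middle term of \eqref{eq:main} then exceeds
$1$ and bounds any probability.

\subsubsection{Part (b)}
For any positive sequence, the left side of \eqref{eq:cubic} equals
$a_i^2a_{2i}^2(\lambda_{2i}-\lambda_i)$, where
$\lambda_i:=(2a_i-a_{2i})/a_i^2$. The system therefore says that
$\lambda_1=\lambda_2=\lambda_4=\dots=\lambda_{s/2}$. By \eqref{eq:add}, the
nondecreasing sequence \eqref{eq:profile} has every $\lambda_i$ equal to $1/m$,
so it is a solution.

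Conversely, let $d=b_1\le b_2\le b_4\le\dots\le b_s=a_s$ be a solution, with
common value $\lambda$. Then $b_{2i}=b_i(2-\lambda b_i)$, and so
$1-\lambda b_{2i}=(1-\lambda b_i)^2$. Put $\theta:=1-\lambda d=b_2/d-1\ge0$. By
induction $1-\lambda b_i=\theta^i$. Hence $b_{2i}=b_i(1+\theta^i)$, which gives
$b_i=d(1+\theta+\dots+\theta^{i-1})$. Now $b_s=a_s$ forces $\theta=q$, and so
$b_i=a_i$ throughout. This completes the proof of Theorem \ref{thm:main}.
\hfill$\blacksquare$

\subsection{Proof of Corollary \ref{cor:lossless}}

Since $s\ge2$,
\[
m-d\ge a_s-d=(1-2\epsilon)(s-1)d+\epsilon(s-2)d\ge(1-2\epsilon)(s-1)d>0.
\]
The inequality $\log(1+x)\le x$ gives $R\le2d/(m-d)$. Hence
$(s-1)R\le2/(1-2\epsilon)$, and the claim follows from \eqref{eq:R}.
\hfill$\blacksquare$

\end{document}
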